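\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\AHur}{\mathsf{Hur}}
\newcommand{\AConf}{\mathsf{Conf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Full Hurwitz Monodromy without the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the full-monodromy theorem of Roberts and Venkatesh, which determines when Hurwitz spaces with many branch points have alternating or symmetric monodromy over configuration space. Both directions come from braiding blocks of equal entries. The classification of finite simple groups is not used.
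\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Roberts and Venkatesh \cite{RV} proposed Hurwitz spaces as a source of $A_m$ and $S_m$ number fields ramified within a fixed set of primes. The geometric basis of their proposal is the full-monodromy theorem \cite[Theorem 5.1]{RV}. It asserts that a group-theoretic statement I is equivalent to a statement II about monodromy. Their proof depends on the classification of finite simple groups. In this paper we prove the whole equivalence by elementary means.

Section~\ref{braid} fixes notation and gives the braid computation on which everything rests. Section~\ref{lifting} is known material on lifting invariants, which we prove rather than quote. Section~\ref{statement} states the theorem, and Sections~\ref{direct} and \ref{reverse} prove its two directions. Once the theorem is phrased in terms of braids, the only outside inputs are the basic properties of Schur covers, three textbook facts about permutations, and Chebyshev's bound for the $k^{\rm th}$ prime.

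\subsection{The full-monodromy theorem}
Let $G$ be a finite centerless group, generated by distinct nonidentity conjugacy classes $C=(C_1,\dots,C_r)$. Let $\nu=(\nu_1,\dots,\nu_r)$ be positive integers with sum $n$, and put $h=(G,C,\nu)$. Consider $G$-covers of the projective line with $\nu_i$ branch points of class $C_i$, taken up to automorphisms of $G$ preserving each $C_i$. They form a covering space
\[
\AHur_h^*\longrightarrow \AConf_\nu
\]
of the space of possible branch loci. For simple groups the theorem has the following consequence.

\medskip
\noindent{\em If $G$ is nonabelian simple and all $\nu_i$ are large enough, then the components of $\AHur_h^*$ are pairwise non-isomorphic covers of $\AConf_\nu$, each with alternating or symmetric monodromy.}
\medskip

The proof in \cite{RV} counts monodromy orbits on $k$-tuples of points of a fiber, for arbitrarily large $k$. It bounds the count by means of Hochschild--Serre sequences, and then goes through the list of finite $2$-transitive groups family by family.

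Our proof of I $\Rightarrow$ II needs orbits only on pairs. The new step is to look at a small part $Y$ of each monodromy orbit, consisting of tuples which begin with many constant blocks of product $1$. Braids can be controlled completely on $Y$, and they realize all its even permutations. We know nothing about what these braids do outside $Y$. However $|Y|$ is exponential in $n$, so one of them has order divisible by very many primes. A power of it must then move only a small fraction of the whole orbit. A $2$-transitive group with such an element is alternating or symmetric.

For II $\Rightarrow$ I we apply $4$-transitivity to tuples made entirely of blocks. This replaces the mass formulas, wreath products and linear representations used in \cite[\S7]{RV}.

\subsection{Earlier work}
From \cite{RV} we keep the passage from pairs of tuples to the fiber square of $G$, which has its origin in Dunfield and Thurston \cite{DT}. We also keep, in \S\ref{cond3}, the idea of using a distinguished lifting invariant for divisible $\nu$. Section~\ref{lifting} is due to Conway and Parker, Fried and V\"olklein \cite{FV}, and Ellenberg, Venkatesh and Westerland \cite{EVW}; see Wood \cite[Theorems 2.5 and 3.1]{Wood}. Shusterman \cite{Sh} studies braid orbits on pairs by similar means in the setting of racks.

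Combining double transitivity with an element of small support is the method of Gilman \cite{Gil} for automorphism groups of free groups. Kuperberg and Samperton \cite[Theorem 4.7]{KS} refine the full-monodromy theorem for simple $G$, again using the classification. They conjecture that its use can be avoided, and remark that a braid analogue of Gilman's theorem would suffice. We do not treat their refinement here.

Conjugating a block by a word in the other entries is a device from computation with anyons, due to Ogburn and Preskill \cite{OP} and Mochon \cite{Mo}. The commutator argument which supplies the words is that of Maurer and Rhodes \cite{MR}. Lemma~\ref{twotrans} joins a lemma of Babai and Seress \cite[Lemma 3]{BS} to an argument of Bochert \cite{Bo,Sc}; Babai and Seress used their lemma in this way to bound degrees of transitivity. What we add is the way these tools are brought to bear on Hurwitz monodromy, through Proposition~\ref{cube}, and the arguments of \S\ref{standard}--\S\ref{cond2}.

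\section{Braid groups}
\label{braid}

In this section we describe the monodromy as an action on tuples and then introduce blocks. Here and in Section~\ref{lifting}, $G$ is any finite group and $C=(C_1,\dots,C_r)$ is a list of distinct conjugacy classes which together generate $G$. Actions are on the right, and $x^y=y^{-1}xy$.

\subsection{Tuples}
A {\em tuple} is a sequence $t=(g_1,\dots,g_n)$ of elements of $\bigcup C_i$. Its {\em type} is the vector $\nu$, where $\nu_i$ counts the entries in $C_i$. It is {\em generating} if its entries generate $G$. It is {\em sorted} if the entries in $C_1$ come first, then those in $C_2$, and so on. The standard generator $\sigma_j$ of the braid group $\Br_n$ acts on tuples of length $n$ by
\[
(\dots,g_j,g_{j+1},\dots)\longmapsto(\dots,g_{j+1},g_j^{g_{j+1}},\dots).
\]
This preserves the type, the product, and the subgroup generated. We write $t\sim t'$ for tuples in the same orbit.

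For $h=(G,C,\nu)$, let $\cG_h$ be the set of sorted generating tuples of type $\nu$ and product $1$. It is empty unless $\nu$ is {\em allowed}, meaning that tuples of type $\nu$ have product in the derived group $G'$. Two groups act on $\cG_h$, and their actions commute. One is the preimage $\Br_\nu\subseteq\Br_n$ of $S_{\nu_1}\times\dots\times S_{\nu_r}$. The other is the group $\Aut(G,C)$ of automorphisms preserving every $C_i$. Put
\[
\cF_h^*=\cG_h/\Aut(G,C).
\]
For centerless $G$, the monodromy of $\AHur_h^*\to\AConf_\nu$ is the action of $\Br_\nu$ on $\cF_h^*$; this standard dictionary is recalled in \cite[\S3]{RV}. From now on we work only with this action.

Any tuple can be sorted by a braid. Since the $C_i$ are distinct, a braid taking one sorted tuple to another lies in $\Br_\nu$. Thus $\cO_\nu:=\cG_h/\Br_\nu$ is also the set of $\sim$-classes of all generating tuples of type $\nu$ and product $1$.

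\subsection{Blocks}
Let $e$ be the exponent of $G$. For $x\in\bigcup C_i$, the {\em block} $B(x)$ is the tuple $(x,\dots,x)$ of length $e$. Its product is $1$.

\begin{Lemma}\label{block} {\bf (Block lemma)}
\begin{itemize}
\item[1:] One has $(g,B(x))\sim(B(x),g)$ for all $g,x\in\bigcup C_i$.
\item[2:] Fix $e$ consecutive positions out of $n$, and a word $w$ in variables indexed by the other positions. There is a pure braid which acts as follows on every tuple having a block $B(x)$ in the given positions. It replaces $B(x)$ by $B(x^g)$, where $g$ is the value of $w$ on the other entries, and it changes nothing else.
\item[3:] Let $x\in C_i$. Every generating tuple with more than $e|C_i|$ entries in $C_i$ is equivalent to $(B(x),t)$ for some generating tuple $t$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $x^e=1$, we have
\[
(g,B(x))^{\sigma_1\cdots\sigma_e}=(B(x),g),\qquad
(B(x),g)^{\sigma_e\cdots\sigma_1}=(g,B(x^g)).
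\]
The first move and its inverse slide a block past its neighbors without changing any entry. This gives Statement 1.

For Statement 2, suppose first that $w$ is a single variable. Slide the block until it is immediately to the left of the corresponding entry, apply the second move, and slide the block back to its original place. This braid is pure and does not depend on the entries. Products of such braids and their inverses give all words.

For Statement 3, some $y\in C_i$ occurs at least $e+1$ times. Bring $e+1$ occurrences to the front, leftmost first, by moves $(g,y)\mapsto(y,g^y)$. The result is $(B(y),t)$, and $t$ is generating because it contains $y$. By Statement 2 we can now replace $y$ by any conjugate.
\end{proof}

\section{Lifting invariants}
\label{lifting}

In this section we prove the Conway--Parker theorem in the form that we need. A reader who knows \cite{Wood} needs only the notation.

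\subsection{The group $U$}
\label{groupU}
Let $U=U(G,C)$ be the group with generators $[x]$, for $x\in\bigcup C_i$, and relations $[x][y]=[y][x^y]$. The {\em lifting invariant} of a tuple is
\[
\Pi(g_1,\dots,g_n)=[g_1]\cdots[g_n]\in U.
\]
It is constant on $\sim$-classes. Product and type extend to a homomorphism $U\to G\times\Z^r$. Let $K$ be its kernel, and $U_\nu$ its fiber over $(1,\nu)$.

If $u\in U$ lies over $g\in G$, the relations give $[x]^u=[x^g]$. So $U\to G$ is a central extension, the sets $\{[x]:x\in C_i\}$ are conjugacy classes, and $U\to\Z^r$ is the abelianization. The elements $[x]^e$ with $x\in C_i$ are central and conjugate to one another, hence equal. Therefore {\em all tuples of a given type which are made of blocks have the same lifting invariant.}

\subsection{The reduced Schur multiplier}
Commuting elements $x,z\in G$ define a class $\langle x,z\rangle$ in $H_2(G)=H_2(G,\Z)$. Let $H_2(G)_C$ be the subgroup generated by these classes with $x\in\bigcup C_i$, and put $H_2(G,C)=H_2(G)/H_2(G)_C$.

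We recall the basic theory of the Schur multiplier \cite[Chapter 2]{Kar}. A central extension $E\to G$ with kernel $Z$ determines a homomorphism $\tau_E:H_2(G)\to Z$, compatibly with maps of extensions. Its image is $Z\cap E'$, and it takes $\langle x,z\rangle$ to the commutator of lifts of $x$ and $z$. There exist extensions, the Schur covers, for which $\tau_E$ is an isomorphism.

\begin{Lemma}\label{kernel}
The group $K$ is isomorphic to $H_2(G,C)$.
\end{Lemma}

\begin{proof}
As $U'$ is the kernel of $U\to\Z^r$, the image of $\tau_U$ is $K$. If $z$ commutes with $x$, then its lifts commute with $[x]$. So $H_2(G)_C\subseteq\ker\tau_U$.

Conversely, let $E$ be the quotient of a Schur cover by $H_2(G)_C$. A lift to $E$ of an element $x\in C_i$ is centralized by the whole preimage of the centralizer of $x$. Its conjugacy class therefore maps bijectively to $C_i$. Choosing one such class for each $i$ defines a homomorphism $U\to E$ over $G$. Hence $\ker\tau_U\subseteq\ker\tau_E=H_2(G)_C$.
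\end{proof}

\subsection{The Conway--Parker theorem}

\begin{Lemma}\label{cp} {\bf (Conway--Parker theorem)}
If $\min_i\nu_i$ is large enough, then $\Pi:\cO_\nu\to U_\nu$ is a bijection.
\end{Lemma}

\begin{proof}
Consider only $\nu$ with $\min_i\nu_i\ge e|G|$. Prefixing a tuple made of blocks, of type $\mu$, gives a map $\cO_\nu\to\cO_{\nu+\mu}$. It is surjective by Lemma~\ref{block}.3. In each of the finitely many residue classes of $\nu$ modulo $e$, choose $\nu^0$ with $|\cO_{\nu^0}|$ minimal. Then $|\cO_\nu|$ is constant for $\nu\ge\nu^0$ in that class. So for $\min_i\nu_i$ large, all the prefixing maps out of $\cO_\nu$ are bijective.

The $\sim$-classes of all tuples form a monoid under concatenation, with the same presentation as $U$. Blocks are central in it by Lemma~\ref{block}.1, and every generator divides a block. Thus $U$ is the localization of this monoid at the blocks.

If $t,t'\in\cG_h$ have $\Pi(t)=\Pi(t')$, it follows that $(b,t)\sim(b,t')$ for some $b$ made of blocks. Hence $t\sim t'$. Likewise any $u\in U_\nu$ has the form $\Pi(b)^{-1}\Pi(t')$ with $b$ made of blocks. After prefixing the same blocks to $b$ and $t'$, we may assume that $t'$ is generating. Then $t'\sim(b,t)$ for some $t\in\cG_h$, and $\Pi(t)=u$.
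\end{proof}

\section{The full-monodromy theorem}
\label{statement}

In this section we state the theorem and put its homological condition into a convenient form.

\subsection{Definitions}
We use the terminology of \cite{RV}. A finite centerless group $G$ is {\em pseudosimple} if $G'$ is a direct power of a nonabelian simple group and every nontrivial normal subgroup contains $G'$. A conjugacy class is {\em unambiguous} if $G'$ acts transitively on it. An action with orbits $X_1,\dots,X_l$ is {\em quasi-full} if its image contains $\Alt(X_1)\times\dots\times\Alt(X_l)$.

\subsection{Fiber powers}
\label{powers}
Let $G^{[k]}\subseteq G^k$ consist of the elements whose coordinates are all congruent modulo $G'$. Given $t_1,\dots,t_k\in\cG_h$, write them as the columns of a matrix. Its {\em rows} lie in the subsets $C_i^k\subseteq G^{[k]}$, and braiding all the columns at once is the same as braiding the sequence of rows.

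We will use the following remark twice.
\begin{equation}\label{derived}
\parbox{0.82\textwidth}{\em If a group $E$ is generated by conjugacy classes $D_1,\dots,D_r$, then $E'$ is generated by the elements $xy^{-1}$ with $x,y$ in a common $D_i$.}
\end{equation}
Indeed these elements are commutators, they generate a normal subgroup, and modulo that subgroup the generators of $E$ are central.

It follows that the sets $C_i^k$ generate $G^{[k]}$. For the subgroup they generate contains the diagonal copy of $G$, and it contains each $(1,\dots,xy^{-1},\dots,1)$ with $x,y\in C_i$. If the $C_i$ are unambiguous then the $C_i^2$ are conjugacy classes of $G^{[2]}$. In that case Sections~\ref{braid} and \ref{lifting} apply to $h^2=(G^{[2]},C^2,\nu)$, where $C^2=(C_1^2,\dots,C_r^2)$. Note that $G^{[2]}$ also has exponent $e$.

\subsection{Statement}

\begin{Theorem}\label{mt} {\bf (The full-monodromy theorem of Roberts and Venkatesh)}
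Let $G$ be a finite centerless nonabelian group, generated by a list $C=(C_1,\dots,C_r)$ of distinct nonidentity conjugacy classes. Statements I and II below are equivalent.
\begin{description}
\item[I]
\begin{itemize}
\item[1.] $G$ is pseudosimple,
\item[2.] every $C_i$ is unambiguous, and
\item[3.] $|H_2(G^{[2]},C^2)|=|H_2(G,C)|^2$.
\end{itemize}
\item[II] For all allowed $\nu$ with $\min_i\nu_i$ large enough, the monodromy action of $\Br_\nu$ on the fiber $\cF_h^*$ of $\AHur_h^*\to\AConf_\nu$ is quasi-full.
\end{description}
\end{Theorem}

\noindent The hypotheses of the theorem are in force for the rest of the paper. They imply that $|C_i|\ge2$ for all $i$. When $G$ is simple, Condition 2 is clear and Condition 3 follows from the K\"unneth formula.

\subsection{The homological condition}
Assume Condition 2, and let $V=U(G^{[2]},C^2)$. There is a homomorphism
\[
\rho:V\longrightarrow U\times U,\qquad [(x,y)]\longmapsto([x],[y]).
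\]
For $t,u\in\cG_h$, write $t\times u$ for the sequence of rows of the matrix with columns $t,u$. Then $\rho(\Pi(t\times u))=(\Pi(t),\Pi(u))$.

\begin{Lemma}\label{rho}
Condition 3 holds if and only if $\rho$ is injective.
\end{Lemma}

\begin{proof}
For $x,y\in C_i$, the image of $[(x,y)][(y,y)]^{-1}$ is $([x][y]^{-1},1)$. By \eqref{derived} the image of $\rho$ contains $U'\times1$. Similarly it contains $1\times U'$, and so it contains $K\times K$. The preimage of $K\times K$ is the kernel of $V\to G^{[2]}\times\Z^r$. Lemma~\ref{kernel} now gives
$|H_2(G^{[2]},C^2)|=|\ker\rho|\cdot|H_2(G,C)|^2$.
\end{proof}

\section{Proof of I $\Rightarrow$ II}
\label{direct}

In this section we assume Conditions 1--3. We show that $\Br_\nu$ is $2$-transitive on each orbit in $\cF_h^*$, and then that it contains an element of small support. We use three elementary facts about permutations, for which see \cite{DM}.
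\begin{itemize}
\item[(P1)] If the supports of $a$ and $b$ meet in a set $J$, then $[a,b]=a^{-1}b^{-1}ab$ is supported in $J\cup J^a\cup J^b$. If $J=\{y\}$, then $[a,b]$ is a $3$-cycle on $y,y^a,y^b$.
\item[(P2)] A family of $3$-cycles whose supports form a connected hypergraph on a finite set $Y$ generates $\Alt(Y)$.
\item[(P3)] For $d>6$, every subgroup of index $d$ in $A_d$ or $S_d$ fixes a point.
\end{itemize}

\subsection{A commutator lemma}

\begin{Lemma}\label{comm}
Let $\varphi:W\to P$ be a surjection onto a pseudosimple group. Let $N_1,\dots,N_l$ be normal subgroups of $W$ with every $\varphi(N_j)$ nontrivial. Then $\varphi(\bigcap N_j)\supseteq P'$.
\end{Lemma}

\begin{proof}
Each $\varphi(N_j)$ contains $P'$. If the images of two normal subgroups $M$ and $N$ contain $P'$, then $\varphi(M\cap N)\supseteq[\varphi(M),\varphi(N)]\supseteq[P',P']=P'$. Now use induction.
\end{proof}

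\subsection{Braid orbits on pairs}

\begin{Proposition}\label{pairs}
Let $\min_i\nu_i$ be large enough, and let $X,X'$ be orbits of $\Br_\nu$ on $\cF_h^*$, possibly equal. Then $\Br_\nu$ is transitive on the pairs of distinct points in $X\times X'$.
\end{Proposition}

\begin{proof}
Let $t,u\in\cG_h$ represent distinct points of $\cF_h^*$. The rows of $t\times u$ generate a subgroup $H\subseteq G^{[2]}$ which surjects onto both factors, so $H\cap(G\times1)$ is normal in $G\times 1$. If this intersection were trivial, $H$ would be the graph of an automorphism taking $t$ to $u$. That automorphism would lie in $\Aut(G,C)$, contrary to the choice of $t$ and $u$. So $H$ contains $G'\times1$, whence $H=G^{[2]}$ and $t\times u\in\cG_{h^2}$.

Two pairs of distinct points in $X\times X'$ have representatives $(t,u)$ and $(t',u')$ with $t\sim t'$ and $u\sim u'$. The lifting invariants of $t\times u$ and $t'\times u'$ then have the same image under $\rho$. They are equal by Lemma~\ref{rho}. By Lemma~\ref{cp} for $h^2$, some element of $\Br_\nu$ takes $t\times u$ to $t'\times u'$.
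\end{proof}

\subsection{Alternating groups on tuples of blocks}
The next proposition is the main step.

\begin{Proposition}\label{cube}
Suppose that $s=\lfloor\nu_1/e\rfloor-|C_1|$ is at least $2$. Then every orbit $X$ of $\Br_\nu$ on $\cF_h^*$ has a subset $Y$ of size $|C_1|^s$, each of whose even permutations is induced by an element of $\Br_\nu$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{block}.3 a total of $s$ times, and sort what remains. This shows that $X$ contains a point represented by
\[
(B(x_1),\dots,B(x_s),t),
\]
with all $x_j\in C_1$ and $t$ generating. Keep $t$ fixed and let $(x_1,\dots,x_s)$ run through $C_1^s$. The resulting points lie in $X$ by Lemma~\ref{block}.2. They are distinct, since an automorphism fixing $t$ is trivial. They form our set $Y$, which we identify with $C_1^s$.

A {\em line in direction $j$} is a subset of $Y$ obtained by fixing all coordinates but the $j^{\rm th}$. We claim that for any two points of a line, there is a pure braid which preserves $Y$, takes the first point to the second, and fixes all points of $Y$ off the line.

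To see this, index the lines in direction $j$ by $L=C_1^{s-1}$. Let $W$ be the group of functions $L\to G$ generated, under pointwise multiplication, by the constants and the coordinates $x_k$ with $k\ne j$. The constants are words in the entries of $t$. So by Lemma~\ref{block}.2, for each $f\in W$ there is a pure braid which acts on every line $z\in L$ by $x_j\mapsto x_j^{f(z)}$.

Fix $z\in L$. Evaluation at $z$ is a surjection $W\to G$. If $z'\ne z$, say $z'_k\ne z_k$, then the function $x_k(z'_k)^{-1}$ is trivial at $z'$ but not at $z$. Apply Lemma~\ref{comm} to the kernels of evaluation at the various $z'\neq z$. It shows that for each $g\in G'$, some $f\in W$ equals $g$ at $z$ and $1$ elsewhere. Since $G'$ is transitive on $C_1$, the claim follows.

Now take distinct points $y,y'$ on a line, and a point $y''\ne y$ on another line through $y$. The claim gives permutations $a,b$ of $Y$, supported on these two lines, with $y^a=y'$ and $y^b=y''$. By (P1), $[a,b]$ is a $3$-cycle on $y,y',y''$. The lines connect $Y$, so these $3$-cycles generate $\Alt(Y)$ by (P2).
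\end{proof}

\subsection{A lemma on 2-transitive groups}

\begin{Lemma}\label{twotrans} {\bf (Bochert, Babai--Seress)}
Let $\Gamma\subseteq\Sym(X)$ be $2$-transitive of degree $d\ge2$. If the order of some element of $\Gamma$ has at least $7\log_2d$ distinct prime factors, then $\Gamma\supseteq\Alt(X)$.
\end{Lemma}

\begin{proof}
Let $c$ be such an element, of order $o$. Each cycle length of $c$ has at most $\log_2d$ prime factors. By averaging, there is a prime $p\mid o$ such that at most $d/7$ points lie in cycles of length divisible by $p$. The nontrivial element $c^{o/p}$ fixes all other points.

Let $a\in\Gamma$ be a nontrivial element whose support $S$ has the least possible size $m$. We have just seen that $m\le d/7$. Fix $x\in S$, and choose $\gamma$ uniformly at random in the stabilizer of $x$. Any point other than $x$ lies in $S^\gamma$ with probability $(m-1)/(d-1)\le1/7$. So $q=|S\cap S^\gamma|-1\geq 0$ has mean less than $m/7$, and the event $x^a\notin S^\gamma$ has probability at least $6/7$. We can therefore choose $\gamma$ with $x^a\notin S^\gamma$ and $q<m/6$.

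The element $a$ does not preserve the support $S^\gamma$ of $b=a^\gamma$, so $[a,b]\ne1$. By (P1) this commutator moves at most $3(q+1)$ points. If $q\ge1$ then $3(q+1)\le6q<m$, which is impossible. So $q=0$ and $[a,b]$ is a $3$-cycle. By $2$-transitivity and (P2), its conjugates generate $\Alt(X)$.
\end{proof}

\subsection{End of the proof}
The cover does not depend on the order in which the classes are listed, so we may assume $\nu_1\ge n/r$. Let $X$ be an orbit of $\Br_\nu$ on $\cF_h^*$, and let $Y\subseteq X$ be as in Proposition~\ref{cube}. Then
\[
|X|\le|G|^n,\qquad |Y|\ge2^{\,n/(re)-|G|}.
\]
Put $k=\lceil7n\log_2|G|\rceil$. By Chebyshev's bound the $k^{\rm th}$ prime is $O(k^2)$, so the sum of the first $k$ odd primes is $O(n^3)$. For large $n$ this is less than $|Y|$. Then some even permutation of $Y$ has cycles of all these prime lengths. A braid inducing it acts on $X$ with order divisible by $k\ge7\log_2|X|$ distinct primes. By Proposition~\ref{pairs} and Lemma~\ref{twotrans}, the image $\Gamma_X$ of $\Br_\nu$ in $\Sym(X)$ contains $\Alt(X)$. We may also assume $|X|>6$, so that $\Gamma_X$ is pseudosimple.

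It remains to separate the orbits. Let $X'\ne X$ be another orbit, and let $N_{X'}$ be the kernel of $\Br_\nu\to\Gamma_{X'}$. Suppose that $N_{X'}$ acts trivially on $X$. Then $\Gamma_X$ is a nonabelian quotient of $\Gamma_{X'}$, so the quotient map is an isomorphism and $|X|=|X'|$. By (P3), the stabilizer of a point of $X'$ fixes a point of $X$. This contradicts the transitivity on $X\times X'$ given by Proposition~\ref{pairs}.

Thus each $N_{X'}$ has nontrivial image in $\Gamma_X$. By Lemma~\ref{comm}, every even permutation of $X$ is induced by a braid acting trivially on all the other orbits. The action is quasi-full. \qed

\section{Proof of II $\Rightarrow$ I}
\label{reverse}

In this section we assume Statement II and derive the three conditions in order. We use only one orbit, and only the fact that the action on it is $4$-transitive.

\subsection{Standard tuples}
\label{standard}
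Take $\nu=(em,\dots,em)$, which is allowed, with $m$ large and in particular $m\ge|G|+|G|^4$. Consider sorted tuples made of $m$ blocks from each class. Call such a tuple {\em standard} if, for every $i$, its first $|C_i|$ blocks from $C_i$ run through $C_i$ in an order fixed in advance. The remaining blocks are arbitrary, and we call them {\em free}.

Standard tuples lie in $\cG_h$. They represent distinct points of $\cF_h^*$, since their common blocks generate $G$. By Lemma~\ref{block}.2 these points lie in a single orbit $X$. As $|X|\ge6$, Statement II makes the action on $X$ $4$-transitive.

Let $k\le4$, and consider the matrices whose columns are $k$ distinct standard tuples. Any two of them are related by a braid followed by an element of $\Aut(G,C)^k$. A braid permutes the rows and conjugates them within the group they generate, which it leaves unchanged. An element of $\Aut(G,C)^k$ acts as an automorphism of $G^{[k]}$. For one such matrix, the free blocks produce every element of $\bigcup C_i^k$ as a row. By \S\ref{powers} we conclude:
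\begin{itemize}
\item[(A)] The rows of each such matrix generate $G^{[k]}$.
\item[(B)] The number of conjugacy classes of $G^{[k]}$ occurring among the rows is the same for all such matrices.
\end{itemize}
For $x\ne y$ in a common class $C_i$, let $M(x,y)$ be a matrix whose two standard columns differ in just one free block, where they have $B(x)$ and $B(y)$. Its rows are $(x,y)$ and all the $(g,g)$ with $g\in\bigcup C_i$.

\subsection{Necessity of Condition 1}
\label{cond1}
Let $N$ be a nontrivial normal subgroup of $G$. Since $G$ is centerless, there are $x\in\bigcup C_i$ and $z\in N$ with $x^z\ne x$. The rows of $M(x,x^z)$ lie in the subgroup $\{(a,b):a\equiv b \bmod N\}$ of $G^2$. By (A) this subgroup contains $G'\times1$, and so $N\supseteq G'$. In particular $G'$ is a minimal normal subgroup, hence a direct power of a simple group.

Suppose that $G'$ is abelian. Then conjugation of $G$ on $G'$ factors through $G/G'$, and so
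\[
H=\{(a,b,c,d)\in G^{[4]}: ab^{-1}=cd^{-1}\}
\]
is a subgroup of $G^{[4]}$. It is proper because $G'\ne1$. Take $x\ne y$ in $C_1$. Choose four standard tuples which agree outside two free blocks, and whose entries in those two blocks are $(x,x)$, $(x,y)$, $(y,x)$ and $(y,y)$ respectively. The only nonconstant rows are $(x,x,y,y)$ and $(x,y,x,y)$. All rows thus lie in $H$, contradicting (A). So $G$ is pseudosimple.

\subsection{Necessity of Condition 2}
\label{cond2}
The constant rows of $M(x,y)$ represent exactly $r$ conjugacy classes of $G^{[2]}$. The row $(x,y)$ lies in one of these classes if and only if $x$ and $y$ are conjugate under $G'$. This happens for some $x\ne y$, because $G'$ is not central. By (B) it happens for all $x\ne y$ in a common class. So every $C_i$ is unambiguous.

\subsection{Necessity of Condition 3}
\label{cond3}
Now $h^2$ is defined, and we may take $m$ so large that Lemma~\ref{cp} applies to both $h$ and $h^2$. Let $\kappa\in\ker\rho$, and let $t,u$ be distinct standard tuples. By Lemma~\ref{cp} for $h^2$, there is $t'\times u'\in\cG_{h^2}$ with
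\[
\Pi(t'\times u')=\kappa\,\Pi(t\times u).
\]
Applying $\rho$ and Lemma~\ref{cp} for $h$ gives $t'\sim t$ and $u'\sim u$. So $t'$ and $u'$ represent points of $X$. These points are distinct, since $G^{[2]}$ is not the graph of an automorphism.

By $2$-transitivity, $t'\times u'\sim t^\alpha\times u^\beta$ for some $\alpha,\beta\in\Aut(G,C)$. Both $t^\alpha\times u^\beta$ and $t\times u$ are made of blocks, so by \S\ref{groupU} they have the same lifting invariant. Hence $\kappa=1$, and Lemma~\ref{rho} gives Condition 3. This completes the proof of Theorem~\ref{mt}. \qed

\end{document}
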